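\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\ta}{\theta}
\newcommand{\Ta}{\Theta}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}

\begin{document}
\title{\bf Stability of contact waves of arbitrary strength for the Navier-Stokes-Poisson system with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional Navier-Stokes-Poisson system for ions with a free boundary and a Boltzmann-type electron density. Liu, Yin and Zhu proved that weak viscous contact waves of this problem are stable. We remove the restriction on the strength. More generally, we take a temperature profile of arbitrary amplitude in quasineutral pressure equilibrium and show that, once it is wide enough, all data in an $H^1$ ball of fixed radius around it give global solutions converging to the self-similar contact wave. The proof combines a local energy estimate for sound waves with a weighted estimate for a primitive of the enthalpy. We also show that the usual diffusive rate fails for this problem: for integrable perturbations of a nontrivial wave, the $L^2$ distance to the wave is never $o(t^{-1/4}(\ln t)^{3/4})$.
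\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem}
A viscous, heat-conducting ion fluid bounded on the left by a free surface is described, in Lagrangian coordinates $x>0$, by the Navier-Stokes-Poisson (NSP) system
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\frac{\phi_x}{v}+\mu\Big(\frac{u_x}{v}\Big)_x,\\
&c_v\ta_t+pu_x=\mu\frac{u_x^2}{v}+\kappa\Big(\frac{\ta_x}{v}\Big)_x,\\
&\Big(\frac{\phi_x}{v}\Big)_x=1-v\rho_e(\phi).
\end{aligned}\right.
\end{equation}
Here $v,u,\ta,\phi$ are the specific volume, velocity, temperature and electric potential, $p=R\ta/v$, $c_v=R/(\gamma-1)$, and $\mu,\kappa,R>0$, $\gamma>1$ are constants. As in \cite{LYZ}, we impose
\begin{gather}
\ta(0,t)=\ta_-,\quad \Big(p-\mu\frac{u_x}{v}\Big)(0,t)=p_-,\quad \phi(0,t)=\phi_-,\quad \phi(+\infty,t)=\phi_+,\label{BC}\\
[v,u,\ta](x,0)=[v_0,u_0,\ta_0](x)\to[v_+,u_+,\ta_+]\quad(x\to+\infty),\label{ID}
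\end{gather}
and we make the following assumption on the electron density.
\begin{description}
\item[$(\CA)$] $\rho_e$ is smooth on an interval $(\phi_m,\phi_M)\ni0$, with $\rho_e(0)=1$, $\rho_e>0$ and $\rho_e'<0$.
\end{description}
The main example is the Boltzmann relation $\rho_e=e^{-\phi}$.

\subsection{Quasineutral Euler equations and contact waves}
Put
\[
P_e(\phi)=-\int_0^\phi\rho_e,\qquad \phi_*(v)=\rho_e^{-1}(1/v),\qquad p^\phi(v)=P_e(\phi_*(v)),\qquad \Pi(v,\ta)=\frac{R\ta}{v}+p^\phi(v).
\]
Then $\phi_*'>0$, $(p^\phi)'<0$ and $\Pi_v<0$. If dissipation is neglected and the Poisson equation is replaced by $\phi=\phi_*(v)$, one obtains the Euler equations with total pressure $\Pi$. We assume that the end states, with $v_\pm,\ta_\pm>0$, form a contact discontinuity of these equations:
\begin{equation}\label{CD}
\phi_\pm=\phi_*(v_\pm),\qquad p_-=R\ta_-/v_-,\qquad \Pi(v_-,\ta_-)=\Pi(v_+,\ta_+)=:\Pi_+.
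\end{equation}
Its strength is $\delta=|\ta_+-\ta_-|$.

The curve $\Pi=\Pi_+$ is given by $R\ta=v(\Pi_+-p^\phi(v))$. The right side has positive derivative on the interval where it is positive. Hence the curve is a graph $v=f(\ta)$, with $f'>0$, over an open interval $I\subset(0,\infty)$ containing $\ta_\pm$. No smallness of $\delta$ is needed here, and $I=(0,\infty)$ for the Boltzmann relation. Define $h$ and $K$ on $I$ by
\[
h'=c_v+R\ta f'/f,\qquad K'=\kappa/f.
\]
At constant total pressure the temperature obeys
\begin{equation}\label{diff}
h(\Ta)_t=K(\Ta)_{xx},\qquad \Ta(0,t)=\ta_-,\qquad \Ta(+\infty,t)=\ta_+.
\end{equation}
A solution $\Ta$ determines the remaining components by
\begin{equation}\label{wave}
V=f(\Ta),\qquad U=u_+-\int_x^\infty V_t\,dy,\qquad \Phi=\phi_*(V).
\end{equation}
Problem \eqref{diff} has a unique self-similar solution $\ta^{cd}=\Ta_*(x/\sqrt{1+t})$; see \cite{AP} and Lemma \ref{L.back}. The corresponding quadruple $[v^{cd},u^{cd},\ta^{cd},\phi^{cd}]$ is the viscous contact wave of \cite{LYZ}.

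We call $\bar\ta$ an \emph{admissible profile} in either of two cases:
\begin{itemize}
\item $\bar\ta=\Ta_*$;
\item $\bar\ta:[0,\infty)\to I$ is any smooth function equal to $\ta_-$ near $0$ and to $\ta_+$ near $+\infty$.
\end{itemize}
For $\tau\ge1$ we set $\bar\ta_\tau(x)=\bar\ta(x/\sqrt\tau)$. From now on $\Ta$ is the solution of \eqref{diff} with initial value $\bar\ta_\tau$, and $V,U,\Phi$ are given by \eqref{wave}. If $\bar\ta=\Ta_*$, then $[V,U,\Ta,\Phi]$ is the viscous contact wave at time $t+\tau-1$.

\subsection{Main results}
\begin{theorem}\label{T1}
Assume $(\CA)$ and \eqref{CD}, with $\delta\geq0$ arbitrary, and let $\bar\ta$ be an admissible profile. There are $\eps_0,C_0>0$ with the following property. If $\tau\geq1$, $\ta_0(0)=\ta_-$ and
\begin{equation}\label{small}
\eps:=\big\|[v_0-f(\bar\ta_\tau),\,u_0-u_+,\,\ta_0-\bar\ta_\tau]\big\|_{H^1}+\tau^{-1/4}\le\eps_0,
\end{equation}
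then \eqref{NSP}--\eqref{ID} has a unique global strong solution. It satisfies
\begin{gather}
\sup_{t\ge0}\big\|[v-V,u-U,\ta-\Ta,\phi-\Phi]\big\|_{H^1}\le C_0\eps,\label{bound}\\
\lim_{t\to\infty}\sup_{x\geq0}\big|[v-v^{cd},u-u^{cd},\ta-\ta^{cd},\phi-\phi^{cd}]\big|=0.\label{conv}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose that $\delta\neq0$ and $[v_0-v_+,u_0-u_+,\ta_0-\ta_+]\in L^1$. Then
\[
\limsup_{t\to\infty}\ \frac{t^{1/4}}{(\ln t)^{3/4}}\,\big\|[v-v^{cd},u-u^{cd},\ta-\ta^{cd}](t)\big\|_{L^2}>0.
\]
\end{theorem}

Taking $\bar\ta=\Ta_*$ in Theorem \ref{T1} shows that every viscous contact wave is stable from some time on, in a ball whose radius does not depend on the starting time. The other profiles give data that are far from the wave. They need not be monotone, they may range over any compact part of $I$, and their $L^2$ distance to $\ta^{cd}(\cdot,0)$ may be arbitrarily large.

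Theorem \ref{T1} contains the stability theorem of \cite{LYZ}, where $\delta$ is small. Indeed, for $\bar\ta=\Ta_*$ our constants are uniform as $\ta_-$ ranges over a compact subset of $I$, and
\[
\|\bar\ta_\tau-\Ta_*\|_{H^1}+\|u^{cd}(\cdot,0)-u_+\|_{H^1}\le C\delta\tau^{1/4}.
\]
So \eqref{small} holds for the data of \cite{LYZ} if we first fix $\tau$ large and then take $\delta$ and the perturbation small.

Two questions are left open. First, we do not treat arbitrary data: the profile must be wide and the sound waves small. Under $(\CA)$ alone some restriction is unavoidable. If $(\phi_m,\phi_M)$ is bounded and $\inf\rho_e>0$, the Poisson equation has no solution when $v_0$ is large on a long interval. For the Boltzmann relation we do not know whether all data converge. One obstacle is that \eqref{BC} feeds the power $-\frac12(u-u_+)(\phi_x/v)^2|_{x=0}$, which has no sign, into the energy balance. Second, we do not prove an upper bound matching Theorem \ref{T2}.

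\medskip
For the Navier-Stokes equations, the stability of weak contact waves was proved by Huang, Matsumura and Shi \cite{HMS} for the free boundary problem, and in \cite{HMX,HLM} for the Cauchy problem. Large perturbations were treated by Huang and Wang \cite{HW}. Li and Liu \cite{LL} recently obtained the optimal uniform rate $t^{-1/2}$ for large integrable perturbations. This is the rate of a diffusion wave, whose $L^2$ norm is of order $t^{-1/4}$. All these results require small strength.

The closest work on large jumps known to us is that of Zheng \cite{Z}, on the Navier-Stokes free boundary problem. The background there comes from a specially stretched profile for which $\int x\Ta_x^2dx$ is small. This quantity is invariant under dilation and is not small for a strong self-similar wave. Wide profiles were also used by Hong \cite{Ho}, and they are related to the low Mach number limit studied in \cite{HWW}. For the NSP system, the work \cite{LYZ} builds on that of Duan and Liu \cite{DL}, and Zhang and Zhao \cite{ZZ} have treated large perturbations of a constant state on the whole line. With the electric terms deleted, our proof of Theorem \ref{T1} also gives the stability of strong self-similar waves in the problem of \cite{HMS}.

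The main difficulty is that the energy estimate for the perturbation $Z$ produces the term
\[
\int\frac{|Z|^2}{\tau+t+x^2}\,dx
\]
with a coefficient that is small only when the wave is weak. Widening the profile does not reduce this coefficient. We bound the term in two stages, neither of which uses small amplitude.
\begin{itemize}
\item The acoustic part is controlled by a multiplier of Morawetz type \cite{Mo}. Related multipliers occur in \cite{HLM,LYZ,LL}. We give ours an exponential factor, which absorbs the variation of the sound speed.
\item The thermal part is controlled through a primitive of the enthalpy. Primitives were used for weak waves in \cite{HMX}, and the underlying mechanism is the classical $H^{-1}$ contraction for nonlinear diffusion. We use the weight $(\Lambda(\tau+t)+x^2)^{-1}$ with $\Lambda$ large. The estimate then needs only the monotonicity of $h$ and $K$, and by Hardy's inequality only $L^2$ data.
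\end{itemize}
The electric force is handled by its conservative form and an exact energy identity. Both are familiar near constant states, cf.\ \cite{ZZ}, and they replace the third-order expansion of \cite{DL,LYZ}. Theorem \ref{T2} comes from the electric stress at the boundary, which is of size $1/t$ and so emits momentum of size $\ln t$.

Section 2 contains the a priori estimates, and Section 3 the proofs of the two theorems. The lemmas on the background and on the Poisson equation are in the Appendix.

\medskip
\noindent{\it Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R_+)$ and $\int$ for integration over $x\in\R_+$. A prime on a functional denotes $d/dt$. By Galilean invariance we take $u_+=0$. Throughout,
\[
T=\tau+t,\qquad \om=\frac1{T+x^2},\qquad G=e^{-c_0x^2/T},
\]
with $c_0$ from Lemma \ref{L.back}. The constants $c,C>0$ may depend on $\bar\ta$, $\rho_e$, the end states and the physical parameters. Unless stated otherwise, they are independent of $t$, $\tau$ and the number $\nu$ below.

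\section{The a priori estimates}
Define
\[
Z=[\vp,\psi,\zeta]=[v-V,u-U,\ta-\Ta],\qquad \sigma=\phi-\Phi.
\]
A strong solution on $[0,t_1]$ is one with $v,\ta>0$ and
\[
Z\in C([0,t_1];H^1),\qquad [\psi,\zeta]\in L^2(0,t_1;H^2),\qquad Z_t\in L^2(0,t_1;L^2),\qquad \sigma\in C([0,t_1];H^2).
\]
We also write
\[
P=\frac{R\Ta}V,\quad E=\frac{\phi_x}v,\quad q=\frac{\kappa\ta_x}v,\quad \bar q=\frac{\kappa\Ta_x}V,\quad \tilde q=q-\bar q,\quad \pi=\Pi(v,\ta)-\Pi_+.
\]
The background satisfies
\begin{equation}\label{bg}
V_t=U_x,\qquad P+P_e(\Phi)=\Pi_+,\qquad P_x=\Phi_x/V,\qquad c_v\Ta_t+PU_x=h(\Ta)_t=\bar q_x.
\end{equation}
By Lemma \ref{L.back},
\begin{equation}\label{gauss}
|\pa_t^j\pa_x^k[V-v_+,\Ta-\ta_+,\Phi-\phi_+]|+T^{1/2}|\pa_t^j\pa_x^kU|\le C_{jk}T^{-j-k/2}G.
\end{equation}
In particular $\Ta_x^2+|\Ta_t|+|\Ta_{xx}|+|U_x|\le C\om$, $\|U_x\|\le CT^{-3/4}$ and $\|U_t\|\le CT^{-5/4}$.

The Poisson equation gives $E=E(E_x+v\rho_e(\phi))=(E^2/2-P_e(\phi))_x$. Hence the momentum equation and the stress condition in \eqref{BC} become
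\begin{equation}\label{mom}
u_t+\Sigma_x=0,\qquad \Sigma:=p+P_e(\phi)-\frac{E^2}2-\mu\frac{u_x}v-\Pi_+,\qquad \Sigma(0,t)=-\frac12E(0,t)^2.
\end{equation}
As observed in \cite{HMS}, the stress condition is also an ordinary differential equation:
\begin{equation}\label{ode}
\psi_x(0,t)=\vp_t(0,t)=-\frac{p_-}\mu\vp(0,t),\qquad b(t):=|\vp(0,t)|=b(0)e^{-p_-t/\mu}.
\end{equation}

We shall work with
\begin{gather*}
N=\|Z\|_{H^1},\qquad D=\|Z_x\|^2+\|[\psi_{xx},\zeta_{xx}]\|^2,\qquad L=\int\om|Z|^2,\qquad L_a=\int\om(\psi^2+\pi^2),\\
X=D+L,\qquad \CF=T^{-3/2}+(T^{-5/4}+b)N.
\end{gather*}
Note that $N(0)\le C\eps$, by \eqref{gauss}.

\begin{proposition}\label{P}
There are constants $0<\eps_1\le\nu<1$ and $C_1$ such that, if $\eps\le\eps_1$, every strong solution on $[0,t_1]$ with $N\le\nu$ satisfies
\begin{equation}\label{apriori}
\sup_{0\le t\le t_1}N^2+\int_0^{t_1}(X+\CF)\,dt\le C_1\eps^2.
\end{equation}
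\end{proposition}

\begin{proof}
We have $T^{-1/4}\le\nu$ and $\|Z\|_{L^\infty}\le C\nu$. For small $\nu$, the pair $(v,\ta)$ therefore stays in a fixed small compact neighbourhood of the arc $\{(f(\ta),\ta):\ta\in J\}$, where $J\subset I$ is the closure of the range of $\bar\ta$. Since $\pi$ vanishes on the curve $v=f(\ta)$ and $\Pi_v<0$,
\begin{equation}\label{pt}
|v-f(\ta)|\le C|\pi|\le C|Z|,\qquad |\vp|\le C(|\pi|+|\zeta|),\qquad |\pi_x|+|\tilde q|\le C(|Z_x|+\om^{1/2}|Z|).
\end{equation}
Harmless terms will be collected in
\[
\CR=\nu X+\nu^{-1}\CF.
\]
We use repeatedly that $b^2\le C\CF$, that $\|[\psi_x,\zeta_x]\|_{L^\infty}^2\le CD$, and that $X^a\CF^{1-a}\le\CR$ for $0\le a\le\frac12$.

Set $\tilde E=\sigma_x/v$, $\tilde\vp=\phi_*(v)-\Phi$ and $\chi=\phi-\phi_*(v)=\sigma-\tilde\vp$. Lemma \ref{L.poi} gives
\begin{gather}
\|\sigma\|_{H^1}+\|\tilde E\|_{H^1}\le C(N+T^{-3/4}),\label{po1}\\
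\|\tilde E\|_{H^1}^2+\|\chi\|^2\le C(\|\vp_x\|^2+L+\CF),\label{po2}\\
\int\tilde\vp_x\tilde E\ge c\|\tilde E\|^2-C\CR.\label{po3}
\end{gather}
The rest of the proof has five steps.

\medskip\noindent
{\bf Step 1.} {\it The zero-order energy estimate.}

Let $\Psi(s)=s-1-\ln s$ and
\[
\eta=\frac{\psi^2}2+R\Ta\Psi\Big(\frac vV\Big)+c_v\Ta\Psi\Big(\frac\ta\Ta\Big),\qquad \Sigma_e=P_e(\phi)-P_e(\Phi)-\frac{E^2}2.
\]
Then $\Sigma=p-P+\Sigma_e-\mu u_x/v$. Up to $O(\om|Z|^2)$, the time derivatives of the last two terms of $\eta$ are $(P-R\Ta/v)\psi_x$ and $c_v\zeta\zeta_t/\ta$. Moreover,
\begin{equation}\label{zeta}
c_v\zeta_t=-p\psi_x-(p-P)U_x+\tilde q_x+\mu u_x^2/v.
\end{equation}
Together with \eqref{mom}, this gives
\begin{equation}\label{eta}
\eta_t=-(\psi\Sigma)_x+\Sigma_e\psi_x-\mu\frac{u_x\psi_x}v-\psi U_t+\frac\zeta\ta\Big(\tilde q_x+\mu\frac{u_x^2}v\Big)+O(\om|Z|^2).
\end{equation}

Next let $B=P_e(\Phi)-P_e(\phi)-\rho_e(\phi)\sigma$. Since $P_e$ is convex, $0\le B\le C\sigma^2$. Define
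\[
w=vB+\frac{vE^2}2-\Phi_xE=vB+\frac{\sigma_x^2-\Phi_x^2}{2v}.
\]
Using $v\rho_e(\phi)=1-E_x$ and $\rho_e(\Phi)=1/V$, we compute
\begin{align*}
(vB)_t&=(P_e(\Phi)-P_e(\phi))u_x-(E_x+\vp/V)\Phi_t+\sigma E_{xt},\\
(vE^2/2-\Phi_xE)_t&=u_xE^2/2+\sigma_xE_t-\Phi_{xt}E.
\end{align*}
Adding these identities yields
\begin{equation}\label{w}
w_t=-\Sigma_e\psi_x+(\sigma E_t-\Phi_tE)_x-\big(\Sigma_eU_x+\Phi_t\vp/V\big).
\end{equation}
The flux vanishes at $x=0$. Since $\Phi_t=\phi_*'(V)U_x$, Taylor's formula gives
\[
-\Sigma_eU_x-\Phi_t\frac\vp V=U_x\Big(\frac{E^2}2+\frac{\sigma-\tilde\vp}V+O(\sigma^2+\vp^2)\Big)=U_x\,O(E^2+|\chi|+\vp^2).
\]
By \eqref{po2}, the integral of this expression is at most
\[
C\big(T^{-1}\|\tilde E\|^2+T^{-3/2}+T^{-3/4}\|\chi\|+L\big)\le C(L+\CR).
\]

Add \eqref{eta} and \eqref{w} and integrate. The terms $\Sigma_e\psi_x$ cancel. The only boundary term is $-\frac12(\psi E^2)(0,t)$, and
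\[
|(\psi E^2)(0,t)|\le C\nu\|\tilde E\|_{H^1}^2+CT^{-1}N^{1/2}D^{1/4}\le C\CR+CX^{1/4}\CF^{3/4}\le C\CR.
\]
Since $\tilde q=\kappa\zeta_x/v+O(\om^{1/2}|\vp|)$ and $\zeta(0,t)=0$,
\[
\int\frac\zeta\ta\tilde q_x=-\int\Big(\frac{\Ta\zeta_x-\zeta\Ta_x}{\ta^2}\Big)\tilde q\le-c\|\zeta_x\|^2+CL.
\]
The remaining terms contribute at most $-c\|\psi_x\|^2+C(L+\CR)$. Thus $\CE_0=\int(\eta+w)$ satisfies
\begin{equation}\label{E0}
\CE_0'+c\|[\psi_x,\zeta_x]\|^2\le C(L+\CR),\qquad c\|Z\|^2-CT^{-1/2}\le\CE_0\le C(N^2+T^{-1/2}).
\end{equation}

\medskip\noindent
{\bf Step 2.} {\it First-order estimates.}

Let $n=(\ln(v/V))_x=\vp_x/v+O(\om^{1/2}|\vp|)$. We have
\[
(p-P)_x=-pn+O(|\zeta_x|+\om^{1/2}|Z|),\qquad E-P_x=\tilde E+O(\om^{1/2}|\vp|).
\]
Since $(u_x/v)_x=(\ln v)_{xt}$, the momentum equation reads
\[
\mu n_t-\psi_t+pn+\tilde E=O\big(|\zeta_x|+\om^{1/2}|Z|+T^{-3/2}G\big).
\]
Multiply it by $an$, where $a=V\phi_*'(V)\geq c$. Because $an-\tilde\vp_x=O(|\vp||v_x|)$, \eqref{po3} gives $\int an\tilde E\ge-C(L+\CR)$.

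Also $n_t=m_x$, where $m=u_x/v-U_x/V=\psi_x/v+O(\om|\vp|)$, and $|m(0,t)|\le Cb$ by \eqref{ode}. Therefore
\begin{align*}
\int an\psi_t-\Big(\int an\psi\Big)'&=-\int a_tn\psi+\int(a\psi)_xm+(a\psi m)(0,t)\\
&\le C(\|\psi_x\|^2+L+\CR).
\end{align*}
As $\int|a_t|n^2\le C\CR$, the functional $\CE_1=\int a(\frac\mu2n^2-n\psi)$ satisfies
\begin{equation}\label{E1}
\CE_1'+c\|\vp_x\|^2\le C\big(\|[\psi_x,\zeta_x]\|^2+L+\CR\big).
\end{equation}

Put $\hat\psi=\psi-\frac{p_-}\mu\vp(0,t)e^{-x}$. By \eqref{ode}, $\hat\psi_x(0,t)=0$. The momentum equation, \eqref{zeta} and \eqref{po2} give
\begin{equation}\label{par}
\|\hat\psi_t-\mu\hat\psi_{xx}/v\|^2+\|c_v\zeta_t-\kappa\zeta_{xx}/v\|^2\le C(\|Z_x\|^2+L+\CR).
\end{equation}
Here the products of derivatives were bounded by $\|[\psi_x,\zeta_x]\|_{L^\infty}^2\|Z_x\|^2\le C\nu^2D$. Test the two expressions in \eqref{par} with $-\hat\psi_{xx}$ and $-\zeta_{xx}$. For $\CE_2=\|\hat\psi_x\|^2+c_v\|\zeta_x\|^2$ we obtain
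\begin{equation}\label{E2}
\CE_2'+c\|[\psi_{xx},\zeta_{xx}]\|^2\le C(\|Z_x\|^2+L+\CR).
\end{equation}
Now set $\CE=\CE_0+k_1\CE_1+k_2\CE_2$, with fixed $0<k_2\ll k_1\ll1$. Using $b\le C\|\vp\|_{H^1}$, we conclude that
\begin{equation}\label{E}
\CE'+cD\le C(L+\CR),\qquad cN^2-CT^{-1/2}\le\CE\le C(N^2+T^{-1/2}).
\end{equation}
The coefficient of $L$ is not small. The next two steps bound $L$ independently of \eqref{E}.

\medskip\noindent
{\bf Step 3.} {\it Local energy of the sound waves.}

Write $\Sigma=\pi+\Gamma$. Then $|\Gamma|\le C(|\chi|+E^2+|u_x|)$. At $x=0$ we have $\Gamma=-\pi-E^2/2$ and $|\pi|\le Cb$. Hence \eqref{pt}, \eqref{po1} and \eqref{po2} give
\begin{equation}\label{Gam}
\|\Gamma\|^2+\|\tilde q\|^2+\Gamma(0,t)^2+\tilde q(0,t)^2\le C(X+\CF).
\end{equation}
Let $d=\Pi_\ta/c_v=(\gamma-1)/v$ and $\alpha=pd-\Pi_v>0$, and let $\bar d,\bar\alpha$ be their values at $(V,\Ta)$. By \eqref{NSP} and \eqref{bg},
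\[
\pi_t=-\alpha u_x+d\,(q_x+\mu u_x^2/v),\qquad \bar\alpha U_x=\bar d\,\bar q_x.
\]
Consequently
\begin{equation}\label{ac}
\psi_t+\pi_x=-\Gamma_x-U_t,\qquad \pi_t+\bar\alpha\psi_x=(d\tilde q)_x+r,
\end{equation}
where
\begin{gather*}
r=-(\alpha-\bar\alpha)u_x+(d-\bar d)\bar q_x-d_x\tilde q+d\mu u_x^2/v,\\
|r|\le C\big(|Z||Z_x|+|Z_x|^2+\om^{1/2}|Z_x|+\om|Z|+U_x^2\big).
\end{gather*}

By \eqref{gauss} we can fix $\Lambda_0\geq1$, independent of $\tau$, such that $|\bar\alpha_x|\le\frac12\Lambda_0T^{1/2}\om\,\bar\alpha$. Define
\[
W=T^{-1/2}\exp\big(\Lambda_0\arctan(x/\sqrt T)\big).
\]
Then $W_x=\Lambda_0T^{1/2}\om W$, so that
\[
c\om\le W_x\le C\om,\qquad (\bar\alpha W)_x\ge\tfrac12\bar\alpha W_x,\qquad 0<W\le CT^{-1/2},\qquad |W_t|\le CT^{-3/2}.
\]
From \eqref{ac} we obtain
\begin{align*}
\Big(\int W\psi\pi\Big)'={}&\frac12\int\big(W_x\pi^2+(\bar\alpha W)_x\psi^2\big)+\Big[W\Big(\frac{\pi^2+\bar\alpha\psi^2}2+\pi\Gamma-d\psi\tilde q\Big)\Big]_{x=0}\\
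&+\int\big((W\pi)_x\Gamma-(W\psi)_xd\tilde q\big)+\int\big(W_t\psi\pi-W\pi U_t\big)+\int W\psi r.
\end{align*}
We estimate the five terms in order.
\begin{itemize}
\item The first is at least $cL_a$.
\item After completing squares, \eqref{Gam} shows that the second is at least $-CT^{-1/2}(X+\CF)$.
\item By \eqref{pt}, $\|(W\pi)_x\|+\|(W\psi)_x\|\le CT^{-1/2}X^{1/2}$. So the third is $O(T^{-1/2}(X+\CF))$.
\item The fourth is $O(\CF)$.
\item The fifth is bounded by $CT^{-1/2}(X+\CF+\int|Z|^2|Z_x|)$, and
\[
T^{-1/2}\int|Z|^2|Z_x|\le CT^{-1/2}\nu^{3/2}D^{3/4}\le C\nu^{3/2}(D+T^{-2}).
\]
\end{itemize}
Since $T^{-1/2}\le\nu^2$, the functional $\CM=-\int W\psi\pi$ satisfies
\begin{equation}\label{M}
\CM'+cL_a\le C\CR,\qquad |\CM|\le CT^{-1/2}.
\end{equation}

\medskip\noindent
{\bf Step 4.} {\it Local energy of the thermal mode.}

Let $s(v,\ta)=c_v\ln\ta+R\ln v$. Since $\frac d{d\ta}s(f(\ta),\ta)=h'(\ta)/\ta>0$, the relation
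\[
s(f(\vartheta),\vartheta)=s(v,\ta)
\]
defines a smooth function $\vartheta(v,\ta)$ near the arc. It is the temperature reached by bringing the fluid adiabatically to total pressure $\Pi_+$. The function $\lambda=\vartheta/\ta-1$ vanishes on $v=f(\ta)$. Hence
\[
|\lambda|\le C|\pi|,\qquad |\lambda_x|\le C(|Z_x|+\om^{1/2}|Z|).
\]
The entropy equation $\ta s_t=q_x+\mu u_x^2/v$ gives
\[
h(\vartheta)_t=\vartheta s_t=(1+\lambda)(q_x+\mu u_x^2/v).
\]
Put $\tilde h=h(\vartheta)-h(\Ta)$ and $\tilde K=K(\ta)-K(\Ta)$. Subtracting $h(\Ta)_t=\bar q_x$, we find
\begin{equation}\label{h}
\tilde h_t=(\tilde K_x+F_1)_x+S_1,
\end{equation}
where
\[
F_1=\kappa\ta_x\Big(\frac1v-\frac1{f(\ta)}\Big)+\lambda\tilde q-\int_x^\infty\lambda\bar q_y\,dy,\qquad S_1=-\lambda_x\tilde q+(1+\lambda)\mu\frac{u_x^2}v.
\]
We use \eqref{pt}, the bound $|x\bar q_x|\le C\om^{1/2}$, and Hardy's inequality $\|\int_x^\infty g\,dy\|\le2\|xg\|$. They give
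\begin{equation}\label{FS}
\|F_1\|^2\le C(L_a+\nu^2X),\qquad \|S_1\|_{L^1}\le C(X+\CF).
\end{equation}

Define $Y$ by
\[
Y(x,0)=\int_0^x\tilde h(y,0)\,dy,\qquad Y_t=\tilde K_x+F_1+\int_0^xS_1\,dy.
\]
By \eqref{h}, $Y_x=\tilde h$ for all $t$. Set
\[
\varpi=\frac1{\Lambda T+x^2},\qquad Q=\int\varpi Y^2,
\]
with $\Lambda\geq1$ to be chosen. Hardy's inequality gives $Q(0)\le4\|\tilde h(\cdot,0)\|^2\le C\eps^2$. The function $Q$ is finite and absolutely continuous, since $Y_t$ is locally integrable in time with values in $L^2+L^\infty$. As $\tilde K(0,t)=0$,
\[
\frac12Q'+\frac\Lambda2\int\varpi^2Y^2+\int\varpi\tilde h\tilde K=-\int\varpi_xY\tilde K+\int\varpi YF_1+\int\varpi Y\int_0^xS_1\,dy.
\]
We have $\tilde h=h(\ta)-h(\Ta)+O(|\pi|)$, and $h',K'>0$. So there are $c_2,C_2>0$, independent of $\Lambda$, with
\[
\tilde h\tilde K\ge c_2\zeta^2-C\pi^2,\qquad |\tilde K|\le C_2|\zeta|.
\]
Since $|\varpi_x|\le2\varpi^{3/2}$,
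\[
|\varpi_xY\tilde K|\le\frac{c_2}2\varpi\zeta^2+\frac{2C_2^2}{c_2}\varpi^2Y^2,\qquad |\varpi YF_1|\le\varpi^2Y^2+F_1^2.
\]
The choice $\Lambda=2+4C_2^2/c_2$ absorbs both terms in $\varpi^2Y^2$. Finally, $\int\varpi|Y|\le CT^{-1/4}Q^{1/2}\le C\nu Q^{1/2}$. By \eqref{FS} and the second inequality in \eqref{pt}, we conclude that
\begin{equation}\label{Q}
Q'+cL\le C(L_a+\CR)\qquad\text{as long as }Q\le1.
\end{equation}

\medskip\noindent
{\bf Step 5.} {\it Conclusion.}

Let $\CH=\CE+k_3Q+k_4\CM$, with fixed $1\ll k_3\ll k_4$. As long as $Q\le1$, \eqref{E}, \eqref{M} and \eqref{Q} give
\[
\CH'+cX\le C\nu X+C\nu^{-1}\CF,\qquad \CH\ge c(N^2+Q)-CT^{-1/2},\qquad \CH(0)\le C\eps^2.
\]
None of these constants depends on $\nu$. Fix $\nu$ so small that the term $C\nu X$ is absorbed here and the term $C\nu D$ is absorbed in \eqref{E}. From now on, constants may depend on $\nu$. By \eqref{ode},
\[
\int_0^t\CF\,dt'\le C\eps^2+C\eps\sup_{[0,t]}N.
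\]
Integration and Young's inequality then yield
\[
\sup_{[0,t]}(N^2+Q)+\int_0^t(X+\CF)\,dt'\le C\eps^2.
\]
If $\eps_1$ is small, this keeps $Q\le\frac12$. By continuity, the estimate holds on all of $[0,t_1]$.
\end{proof}

\section{Global existence and large time behavior}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{ode}, the stress condition is a Neumann condition for $\psi$ with explicit smooth data. By Lemma \ref{L.poi}, the electric force is a smooth lower-order function of $v$. Local existence and uniqueness therefore follow from the usual contraction scheme, as in \cite{HMS,LYZ}: if $N(t_0)$ is small, the solution continues with $N\le\nu$ for a time independent of $t_0$. Proposition \ref{P} and a continuation argument give a global solution, satisfying \eqref{apriori} with $t_1=\infty$. Together with \eqref{po1}, this proves \eqref{bound}.

By \eqref{par},
\[
\big|(\|\vp_x\|^2)'\big|+|\CE_2'|\le C(X+\CF).
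\]
Thus $\|\vp_x\|^2$ and $\CE_2$ are integrable in time and have integrable derivatives, so they tend to zero. Hence $\|Z_x\|\to0$. Since $L\le N^2/T$, \eqref{po2} also gives $\|\sigma_x\|\to0$. The inequality $\|g\|_{L^\infty}^2\le2\|g\|\|g_x\|$ now shows that $\|[Z,\sigma]\|_{L^\infty}\to0$. Finally, $U$ and $u^{cd}$ are $O(t^{-1/2})$, and $\Ta-\ta^{cd}\to0$ uniformly by Lemma \ref{L.back}. This proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In this proof constants may depend on the solution and on $\tau$, but not on the large time $t_1$. Put
\[
k=1+\sup_{0\le t\le t_1}T^{1/4}\|Z(t)\|.
\]
By Lemma \ref{L.back} and \eqref{gauss}, the norm in the theorem differs from $\|Z\|$ by $O(t^{-1/4})$. If the theorem is false, then $k=o((\ln t_1)^{3/4})$. We shall reach a contradiction by proving $\ln t_1\le Ck^{4/3}$.

\medskip\noindent
{\bf Step 1.} {\it The dissipation.}

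On $[0,t_1]$ we have
\[
|\CE|+T(L+\CF)\le C(D+k^2T^{-1/2}).
\]
Multiply $\CE'+cD\le C(L+\CF)$ by $T$ and integrate. Using $\int_0^\infty D\,dt<\infty$ and $\CE\ge-CT^{-1/2}$, we get
\[
\int_0^tT(X+\CF)\,dt'\le Ck^2T^{1/2}\qquad(t\le t_1).
\]
The Cauchy-Schwarz inequality on dyadic time intervals then gives
\begin{equation}\label{sqrt}
\int_0^{t_1}(X+\CF)^{1/2}dt\le Ck\,t_1^{1/4}.
\end{equation}

\medskip\noindent
{\bf Step 2.} {\it A balance law for the pressure.}

Let
\[
\tilde H=c_v\zeta+\int_V^v(\Pi_+-p^\phi(z))\,dz+\frac{u^2}2.
\]
Equations \eqref{NSP}, \eqref{bg} and \eqref{mom} give
\[
\tilde H_t=(\tilde q-u\Sigma)_x+S_2,\qquad S_2=(\Gamma+\mu u_x/v)u_x,\qquad \|S_2\|_{L^1}\le C(X+\CF).
\]
Let $d_+$ and $c_+^2$ be the values of $d$ and $\alpha$ at $(v_+,\ta_+)$, with $c_+>0$. Put $\hat\pi=d_+\tilde H-c_+^2\vp$. Taylor's formula gives $\pi=\bar d\tilde H-\bar\alpha\vp+O(|Z|^2+U^2)$. Hence
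\begin{equation}\label{hatpi}
\hat\pi_t+c_+^2\psi_x=d_+(\tilde q-u\Sigma)_x+d_+S_2,\qquad |\pi-\hat\pi|\le C(G|Z|+|Z|^2+U^2).
\end{equation}

\medskip\noindent
{\bf Step 3.} {\it Momentum in a moving window.}

Choose a smooth $0\le\varrho\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\ell=k^{2/3}t_1^{1/2}$, so that $\ell/c_+\le t_1$ for large $t_1$. Define
\[
\varrho_{1,2}=\varrho\Big(\frac{x-c_+t}\ell\Big)\pm\varrho\Big(\frac{-x-c_+t}\ell\Big),\qquad \CJ=\int\Big(\varrho_1u+\frac{\varrho_2\hat\pi}{c_+}\Big).
\]
Then $\pa_t\varrho_1=-c_+\pa_x\varrho_2$, $\pa_t\varrho_2=-c_+\pa_x\varrho_1$ and $\varrho_2(0,t)=0$. By \eqref{mom} and \eqref{hatpi},
\begin{align*}
\CJ'+\frac12(\varrho_1E^2)(0,t)={}&\int(\Sigma-\hat\pi)\pa_x\varrho_1-\int\Big(c_+U+\frac{d_+}{c_+}(\tilde q-u\Sigma)\Big)\pa_x\varrho_2\\
&+\frac{d_+}{c_+}\int\varrho_2S_2.
\end{align*}
Both $\varrho_i$ are supported in $\Omega_t=\{x\ge0:|x-c_+t|\le2\ell\}$. By \eqref{Gam}, the right side is bounded by a constant times
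\[
\ell^{-1/2}(X+\CF)^{1/2}+\ell^{-1}k^2T^{-1/2}+\ell^{-1}\int_{\Omega_t}G\,(|Z|+T^{-1/2})\,dx+X+\CF.
\]
The integral over $\Omega_t$ is always at most $Ck$. When $c_+t\ge4\ell$ it is at most $Cke^{-ct}$, because then $x\ge c_+t/2$ on $\Omega_t$.

The $L^1$ hypothesis gives $|\CJ(0)|\le C$, and the Cauchy-Schwarz inequality gives $|\CJ(t_1)|\le C\ell^{1/2}kt_1^{-1/4}$. Moreover $\varrho_1(0,t)\geq0$, with $\varrho_1(0,t)=2$ for $t\le\ell/c_+$. Integrating over $[0,t_1]$ and using \eqref{sqrt}, we obtain
\[
\int_0^{\ell/c_+}E(0,t)^2dt\le C\big(k\ell^{1/2}t_1^{-1/4}+k\ell^{-1/2}t_1^{1/4}+k^2\ell^{-1}t_1^{1/2}+k\big)\le Ck^{4/3}.
\]

On the other hand, $E=\tilde E+\Phi_x/v$, and $\int_0^\infty\tilde E(0,t)^2dt<\infty$ by \eqref{po2} and \eqref{apriori}. Since $\delta\ne0$, Lemma \ref{L.back} gives $|\Phi_x(0,t)|\ge ct^{-1/2}$ for large $t$. As $\ell\ge t_1^{1/2}$, the left side above is at least $c\ln t_1-C$. This is the required contradiction.
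\end{proof}

\section{Appendix}
The first lemma collects the properties of the background. None of them requires small amplitude.

\begin{lemma}\label{L.back}
For any $\ta_\pm\in I$, problem \eqref{diff} has a unique self-similar solution with values in $I$, and $\Ta_*'(0)\neq0$ if $\delta\ne0$. For each admissible profile, $\Ta$ exists globally and takes values in $J$. It satisfies \eqref{gauss}, with $c_0$ and $C_{jk}$ independent of $\tau$. Moreover,
\[
\|\Ta-\ta^{cd}\|_{H^1}\le C_\tau(1+t)^{-1/4},\qquad \|(\Ta-\ta^{cd})_x\|_{L^\infty}\le C_\tau(1+t)^{-5/8}.
\]
\end{lemma}

\begin{proof}
In terms of $z=K(\Ta)$, equation \eqref{diff} is $z_t=A(z)z_{xx}$, where $A\circ K=K'/h'>0$. Extend $A$ outside $K(J)$ so that it lies between two positive constants.

A self-similar profile satisfies
\[
z'(\xi)=z'(0)\exp\Big(-\int_0^\xi\frac{y\,dy}{2A(z(y))}\Big).
\]
It is therefore monotone. The difference $z(\infty)-z(0)$ depends continuously on $z'(0)$, has the same sign, and is comparable to it. Shooting gives $\Ta_*$, with $|\Ta_*'(0)|$ comparable to $\delta$. Differentiating the formula gives
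\[
|\pa_\xi^k(\Ta_*-\ta_+)|\le C_k\delta e^{-c\xi^2}.
\]

By the parabolic scaling of \eqref{diff}, it suffices to prove \eqref{gauss} for $\tau=1$. For $\bar\ta=\Ta_*$ this has just been done. For the other profiles the data are compatible to all orders. Classical theory \cite{LSU} gives a global smooth solution, which takes values in $J$ by the maximum principle. If $4c\sup A\le1$, then $e^{-cx^2/(1+t)}$ is a supersolution of $\pa_t-A(z)\pa_x^2$. Comparison gives
\[
|z-K(\ta_+)|\le Ce^{-cx^2/(1+t)}.
\]
Now apply the interior and boundary H\"older and Schauder estimates of \cite{LSU} on parabolic cylinders of radius comparable to $\sqrt{1+t}$. They give the bounds for all derivatives of $\Ta$, with a smaller exponent. The bounds for $V,\Phi,U$ follow from \eqref{wave}.

Finally, let $y=\int_x^\infty(h(\Ta)-h(\ta^{cd}))$. Then $y_t=-(K(\Ta)-K(\ta^{cd}))_x$, so
\[
\frac12(\|y\|^2)'=-\int\big(h(\Ta)-h(\ta^{cd})\big)\big(K(\Ta)-K(\ta^{cd})\big)\le0.
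\]
Thus $\|y\|\le C_\tau$, while $\|y_{xxx}\|\le C_\tau(1+t)^{-3/4}$ by \eqref{gauss}. The inequality $\|y_x\|\le C\|y\|^{2/3}\|y_{xxx}\|^{1/3}$ gives the $L^2$ bound on $\Ta-\ta^{cd}$. The same $L^2$ bound for its derivative follows from \eqref{gauss}. The last estimate follows from $\|g_x\|_{L^\infty}\le C\|g\|^{1/4}\|g_{xx}\|^{3/4}$. The argument also proves uniqueness, since the $L^2$ distance between two distinct self-similar solutions would grow like $t^{1/4}$.
\end{proof}

The second lemma concerns the Poisson equation.

\begin{lemma}\label{L.poi}
If $N\le\nu$ and $T^{-1/4}\le\nu$ with $\nu$ small, the Poisson equation has a unique solution with $\sigma\in H^2\cap H_0^1$. This solution depends smoothly on $\vp\in H^1$ and on $t$, and \eqref{po1}--\eqref{po3} hold.
\end{lemma}

\begin{proof}
The values of $v$ and $V$ lie in a fixed compact interval $[v_1,v_2]$ in the domain of $\phi_*$. Modify $\rho_e$ outside $\phi_*([v_1,v_2])$ so that $\rho_e'$ lies between two negative constants on $\R$. The equation for $\sigma\in H_0^1$ is then the Euler-Lagrange equation of a strictly convex coercive functional, so it has a unique solution. By the maximum principle, $\phi$ takes values in $\phi_*([v_1,v_2])$, both for the modified and for the original equation. So the modification has no effect. Smooth dependence follows from the implicit function theorem.

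Since $1=v\rho_e(\phi_*(v))$, we have $E_x=\beta\chi$ for a function $\beta$ with $c\le\beta\le C$. That is,
\begin{equation}\label{poi}
\tilde E_x+g=\beta(\sigma-\tilde\vp),\qquad g=(\Phi_x/v)_x,\qquad \|g\|\le C(T^{-3/4}+T^{-1/2}\|\vp_x\|).
\end{equation}
Testing with $\sigma$ gives $\|\sigma\|_{H^1}\le C(\|\vp\|+\|g\|)$. Equation \eqref{poi} then gives the same bound for $\|\tilde E_x\|$. This proves \eqref{po1}.

Testing \eqref{poi} with $\tilde E_x/\beta$ gives
\[
\int\Big(\frac{\tilde E_x^2}\beta+v\tilde E^2\Big)=\int\tilde\vp_x\tilde E+(\tilde\vp\tilde E)(0,t)-\int\frac{g\tilde E_x}\beta.
\]
Hence
\[
c\|\tilde E\|_{H^1}^2\le\int\tilde\vp_x\tilde E+C(b^2+\|g\|^2),\qquad b^2+\|g\|^2\le C(\CF+\nu^4\|\vp_x\|^2).
\]
This proves \eqref{po3}. Since $\|\tilde\vp_x\|^2\le C(\|\vp_x\|^2+L)$ and $\chi=(\tilde E_x+g)/\beta$, it also proves \eqref{po2}.
\end{proof}

\end{document}
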